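\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb]{revtex4-1}
\usepackage{bm,slashed}

\begin{document}

\title{Exact quantum coupling of spin to the axion field in stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The precession of spin in axion and gravitational fields is known in the semiclassical approximation. We derive its exact quantum counterpart for a fermion with anomalous magnetic and electric dipole moments in stationary gravitational and electromagnetic fields. No expansion is made in Planck's constant, the velocity or the strength of these fields. The evolution is approximated in operator norm with an explicit error that remains small through complete spin flips. In any static magnetic field, the wind of a uniform axion field turns out to be equivalent to an oscillating electric dipole moment proportional to the magnetic anomaly. We find the exact terms by which electric fields, axion gradients, gravity and rotation break this equivalence, and a sharp upper bound on the response of a magnetic storage ring.
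\end{abstract}

\maketitle

\section{Introduction}

Axion-like dark matter can rotate the spin of a fermion in two ways: through the derivative coupling, known as the axion wind, and through an oscillating electric dipole moment (EDM) \cite{GR}. The wind is enhanced about $10^3$ times for a relativistic beam \cite{Graham,Silenko,Nikolaev}, and a first storage-ring search has been carried out \cite{JEDI}.

Obukhov \cite{Obukhov} included gravity and inertia in the gravitoelectromagnetic approximation. Let $\theta=g_f\varphi/f_{(a)}$, where $\varphi$ is the axion field, $f_{(a)}$ its decay constant and $g_f$ the fermion coupling. In terms of local time and local distances, his result for the precession velocity is
\begin{equation}\label{old}
\bm\Omega^{\rm ax}=\frac{1}{\gamma}\bm\nabla\theta+\bm v\Bigl(\dot\theta+\frac{\gamma}{\gamma+1}\,\bm v\cdot\bm\nabla\theta\Bigr).
\end{equation}
The covariant classical equation is discussed in \cite{UFN}. More recently, the Dirac Hamiltonian with an axion was written for a general metric and expanded in $1/m$ in a rotating frame \cite{TO}. These treatments keep the leading orders in $\hbar$ or $1/m$ and do not bound the remainder.

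Two physical questions have also remained unsettled. The first is whether a ring can tell the wind from the EDM. In an ideal magnetic ring, the semiclassical resonance strength contains only one combination of the two couplings \cite{Nikolaev}, but Hejny and Pretz \cite{HP} have proposed two ways of separating them. The second is whether the derivative coupling induces an EDM of its own. This was debated in the nonrelativistic theory \cite{Smith,DiLuzio,Berlin}, and it is listed as open for storage rings in \cite{HP}.

Our aim is to replace (\ref{old}) by an exact quantum formula and to answer both questions with it. The main results are the operator identity (\ref{main}), the transition amplitude (\ref{amp}) and the error bound (\ref{bound}).

The method draws on known ideas. Removing a total time derivative from a transition operator goes back to Siegert \cite{Siegert}, and it was applied to nonrelativistic axion couplings in \cite{Smith,DiLuzio,Berlin}. The axial Ward identity and the Gordon decomposition in curved space (see \cite{OST}) are standard. The anticommutation of $i\beta\gamma_5$ with static Dirac Hamiltonians was used for exact Foldy-Wouthuysen transformations in \cite{EK,Obukhov01}. The error estimate follows the adiabatic argument of Kato \cite{Kato}. The new step is to convert the pseudoscalar mass term exactly, by means of the Killing vector, into spin couplings.

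We set $c=1$, keep $\hbar$, and use the signature $(+,-,-,-)$. Greek indices refer to an orthonormal frame, and $a,b,c=1,2,3$. The Dirac matrices are $\beta=\gamma^0$, $\bm\alpha=\beta\bm\gamma$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\bm\Sigma=\gamma_5\bm\alpha$ and $\sigma^{\alpha\beta}=\frac i2[\gamma^\alpha,\gamma^\beta]$. Our $\gamma_5$ is opposite to that of \cite{Obukhov}, and signs are chosen so that the Hamiltonians agree. The field strength has components $F_{0a}=E^a$ and $F_{ab}=-\epsilon_{abc}B^c$.

\section{Stationary gravitational and electromagnetic fields}\label{geom}

We consider the interval
\begin{equation}
ds^2=N^2dt^2-h_{ab}(dx^a-K^adt)(dx^b-K^bdt)
\end{equation}
with arbitrary smooth time-independent coefficients, and assume that the slices $t={\rm const}$ are Cauchy surfaces. Stationary gravitoelectromagnetism is a special case. The vector $\xi=\partial_t$ is a Killing vector. The electromagnetic potential is also time independent, so that
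\begin{equation}
\Phi=\xi^\alpha A_\alpha,\qquad F_{\alpha\beta}\xi^\beta=\partial_\alpha\Phi .
\end{equation}

Two frames will be useful. The \emph{normal} frame is time independent and has $e_0$ orthogonal to the slices. In it $\slashed\xi=N\beta+\bm\gamma\cdot\bm K$. The \emph{laboratory} frame exists where $\xi$ is timelike, and it has $e_0=\xi/\Lambda$ with $\Lambda=\sqrt{g_{00}}$. In it
\begin{equation}\label{lab}
\nabla_a\xi_0=\partial_a\Lambda=-\Lambda g^a,\qquad \nabla_a\xi_b=-\Lambda\,\epsilon_{abc}\,\omega^c .
\end{equation}
Here $\bm g$ is the acceleration of free fall, and $\bm\omega$ is the angular velocity of the laboratory relative to local gyroscopes. The latter includes frame dragging.

We assume that $N$, $\bm K$, $\Phi$, $F_{\alpha\beta}$ and $\nabla_\alpha\xi_\beta$ are bounded in the normal frame. The axion field $\theta(t,\bm x)$ is any smooth function that is bounded together with its first and second derivatives. Its frequency and wavelength are not restricted. In an Earth-fixed frame, boundedness requires that the rotation be switched off far from the apparatus.

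\section{Fermion particle in external fields}

A fermion of mass $m$ and charge $q$ obeys
\begin{equation}\label{dirac}
(i\hbar\gamma^\alpha D_\alpha-m+{\cal M})\Psi=\frac\hbar2\gamma^\alpha\gamma_5(\partial_\alpha\theta)\Psi ,
\end{equation}
where $D_\alpha=\nabla_\alpha+iqA_\alpha/\hbar$. The Pauli term is
\begin{equation}
{\cal M}=-\tfrac12\sigma^{\alpha\beta}M_{\alpha\beta}=(\mu'+i\delta'\gamma_5)(\bm\Sigma\cdot\bm B-i\bm\alpha\cdot\bm E).
\end{equation}
This equation defines the real antisymmetric tensor $M_{\alpha\beta}$. The anomalous magnetic moment is $\mu'=aq\hbar/2m$, with $a=(g-2)/2$, and the constant EDM is $\delta'$.

In the normal frame, the scalar product is $\langle1|2\rangle=\int\sqrt h\,d^3x\,\Psi_1^\dagger\Psi_2$. To a matrix field $Y$ we assign the operator $\widehat Y=N\beta Y$, so that
\begin{equation}\label{hat}
\langle1|\widehat Y|2\rangle=\int\sqrt{-g}\,d^3x\,\overline\Psi_1Y\Psi_2 .
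\end{equation}
Equation (\ref{dirac}) is then a Schr\"odinger equation with the Hamiltonian ${\cal H}_0+{\cal H}^{\rm ax}$, where
\begin{equation}
{\cal H}^{\rm ax}=\frac\hbar2\bigl[\gamma_5(\partial_t+\bm K\cdot\bm\nabla)\theta+N\bm\Sigma\cdot\bm\nabla\theta\bigr].
\end{equation}
The time-independent operator ${\cal H}_0$ contains all the other fields, and we do not need its explicit form. Its evolution preserves the norm and the class of smooth compactly supported spinors, so it is essentially self-adjoint on that class \cite{Chernoff}.

Let $\Psi_1$ and $\Psi_2$ be two such solutions for $\theta=0$. They satisfy
\begin{equation}\label{free}
i\hbar\gamma^\alpha D_\alpha\Psi_2=(m-{\cal M})\Psi_2,\qquad
i\hbar(D_\alpha\overline\Psi_1)\gamma^\alpha=-\overline\Psi_1(m-{\cal M}).
\end{equation}
Since $\gamma_5$ commutes with ${\cal M}$, the axial current obeys
\begin{equation}\label{ward}
\hbar\nabla_\alpha(\overline\Psi_1\gamma^\alpha\gamma_5\Psi_2)=2i\,\overline\Psi_1\gamma_5(m-{\cal M})\Psi_2 .
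\end{equation}

A second identity is needed to deal with the large term $m$ on the right. Take a real vector field $Z^\alpha$ and differentiate the current $\overline\Psi_1[\gamma^\alpha,\slashed Z]\gamma_5\Psi_2$. Write $[\gamma^\alpha,\slashed Z]=2\gamma^\alpha\slashed Z-2Z^\alpha$ when the derivative acts on $\overline\Psi_1$, and $[\gamma^\alpha,\slashed Z]=2Z^\alpha-2\slashed Z\gamma^\alpha$ when it acts on $\Psi_2$. On using (\ref{free}), the mass cancels:
\begin{align}
i\hbar\nabla_\alpha\bigl(\overline\Psi_1[\gamma^\alpha,\slashed Z]\gamma_5\Psi_2\bigr)={}&2i\hbar Z^\alpha\bigl(\overline\Psi_1\gamma_5D_\alpha\Psi_2-D_\alpha\overline\Psi_1\gamma_5\Psi_2\bigr)\nonumber\\
&+2\overline\Psi_1\bigl([{\cal M},\slashed Z]+\hbar\sigma^{\alpha\beta}\nabla_\alpha Z_\beta\bigr)\gamma_5\Psi_2 .\label{gordon}
\end{align}
Now put $Z=\chi\xi$ with an arbitrary real function $\chi(t,\bm x)$. In a time-independent frame, $\partial_t$ is the spinor Lie derivative along $\xi$ \cite{Kosmann}. This means
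\begin{equation}
i\hbar\,\xi^\alpha D_\alpha\Psi=\Bigl({\cal T}-\frac\hbar4\sigma^{\alpha\beta}\nabla_\alpha\xi_\beta\Bigr)\Psi,\qquad{\cal T}=i\hbar\partial_t-q\Phi .
\end{equation}
We also have $[{\cal M},\slashed\xi]=-2iM_{\alpha\beta}\xi^\beta\gamma^\alpha$. Multiplying (\ref{gordon}) by $-i/4$, we find
\begin{equation}\label{local}
-\frac i2\chi\bigl(\overline\Psi_1\gamma_5{\cal T}\Psi_2+\overline{{\cal T}\Psi_1}\,\gamma_5\Psi_2\bigr)
=\overline\Psi_1Y[\chi]\Psi_2+\frac\hbar4\nabla_\alpha\bigl(\chi\overline\Psi_1[\gamma^\alpha,\slashed\xi]\gamma_5\Psi_2\bigr),
\end{equation}
where
\begin{equation}\label{Y}
Y[\chi]=\frac{i\hbar}2\sigma^{\alpha\beta}\gamma_5\Bigl(\xi_\beta\partial_\alpha\chi+\frac12\chi\nabla_\alpha\xi_\beta\Bigr)+\chi M_{\alpha\beta}\xi^\beta\gamma^\alpha\gamma_5 .
\end{equation}

We next integrate over a slice. For any matrix-valued vector $J^\alpha$,
\begin{equation}
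\hbar\int\sqrt{-g}\,d^3x\,\nabla_\alpha(\overline\Psi_1J^\alpha\Psi_2)=\langle1|{\cal D}(\beta J^0)|2\rangle,\qquad
{\cal D}X:=\hbar\,\partial_tX+i[{\cal H}_0,X].
\end{equation}
Equation (\ref{ward}) multiplied by $\theta/2$, and Eq.~(\ref{local}), therefore become
\begin{align}
{\cal H}^{\rm ax}&=\widehat{i\theta\gamma_5{\cal M}}-m\Gamma[\theta]+{\cal D}\bigl(\tfrac12\theta\gamma_5\bigr),\label{I}\\
-\tfrac12\{{\cal H}_0-q\Phi,\Gamma[\chi]\}&=\widehat Y[\chi]+{\cal D}C[\chi],\label{II}
\end{align}
with
\begin{equation}
\Gamma[\chi]=iN\chi\beta\gamma_5,\qquad C[\chi]=\tfrac12\chi\,\beta\bm\Sigma\cdot\bm K .
\end{equation}
Let $\chi$ and its gradient be bounded. Then each term in (\ref{I}) and (\ref{II}) is a bounded operator, with at most one factor ${\cal H}_0$ acting on the bra or on the ket. Both identities thus extend, as quadratic forms, to the whole domain of ${\cal H}_0$.

\section{Quantum spin dynamics}\label{quantum}

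Let $\Pi$ be the spectral projector of ${\cal H}_0$ onto the energies ${\cal E}\geq{\cal E}_+$, where
\begin{equation}
\varepsilon={\cal E}_+-\sup q\Phi>0 .
\end{equation}
For $\lambda\geq0$ define
\begin{equation}
\chi_\lambda=2m\theta\,e^{2\lambda q\Phi},\qquad T_\lambda=e^{-\lambda{\cal H}_0}\Pi .
\end{equation}
Since $\partial_\lambda\chi_\lambda=2q\Phi\chi_\lambda$, we have
\begin{equation}
\frac{d}{d\lambda}\,T_\lambda\Gamma[\chi_\lambda]T_\lambda=-T_\lambda\{{\cal H}_0-q\Phi,\Gamma[\chi_\lambda]\}T_\lambda .
\end{equation}
The operators $\Gamma[\chi_\lambda]$, $\widehat Y[\chi_\lambda]$, $C[\chi_\lambda]$ and $\partial_tC[\chi_\lambda]$, placed between two factors $T_\lambda$, have norms at most ${\rm const}\cdot(1+\lambda)e^{-2\lambda\varepsilon}$. We may therefore place (\ref{II}) between two factors $T_\lambda$ and integrate over $\lambda$ from $0$ to $\infty$. The left side gives $-m\Pi\Gamma[\theta]\Pi$, which is the mass term in (\ref{I}). Because $T_\lambda$ commutes with ${\cal H}_0$ and does not depend on $t$, we obtain
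\begin{equation}\label{main}
\Pi\,{\cal H}^{\rm ax}\,\Pi={\cal W}+\hbar\,\partial_t{\cal G}+i[{\cal H}_0,{\cal G}],
\end{equation}
with the bounded Hermitian operators
\begin{align}
{\cal W}&=\Pi\,\widehat{i\theta\gamma_5{\cal M}}\,\Pi+\int_0^\infty d\lambda\;T_\lambda\widehat Y[\chi_\lambda]T_\lambda,\label{W}\\
{\cal G}&=\tfrac12\Pi\theta\gamma_5\Pi+\int_0^\infty d\lambda\;T_\lambda C[\chi_\lambda]T_\lambda .
\end{align}
No approximation has been made. With $\theta_0=\sup|\theta|$, the second operator satisfies
\begin{equation}\label{Gnorm}
\|{\cal G}\|\leq\frac{\theta_0}{2}\Bigl(1+\frac m\varepsilon\sup|\bm K|\Bigr).
\end{equation}
The last two terms in (\ref{main}) form a total time derivative in the interaction picture. All effects that accumulate with time at first order in $\theta$ are thus contained in ${\cal W}$.

The result is most transparent for two eigenstates with energies ${\cal E}_1,{\cal E}_2\geq{\cal E}_+$. Take a Fourier component $\theta\propto e^{-i\omega_at}$ at resonance, $\hbar\omega_a={\cal E}_1-{\cal E}_2$. The terms with ${\cal G}$ drop out. The $\lambda$ integral replaces $\chi_\lambda$ by $2m\theta/({\cal E}_1+{\cal E}_2-2q\Phi)$.

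If $\xi$ is timelike, we can evaluate the scalar $\overline\Psi_1Y\Psi_2$ in the laboratory frame by means of (\ref{lab}). The exact amplitude is then
\begin{align}
\langle1|{\cal H}^{\rm ax}|2\rangle=\int\sqrt{-g}\,d^3x\;\overline\Psi_1\Bigl\{&\,i\theta\gamma_5{\cal M}+\frac\hbar2\bm\Sigma\cdot\bm\nabla\frac{\theta}{\bar\gamma}-\frac{i\hbar}{2}\frac{\theta}{\bar\gamma}\,\bm\alpha\cdot\bm\omega\nonumber\\
&+\frac{\theta}{\bar\gamma}\,\beta\bm\Sigma\cdot(\delta'\bm B-\mu'\bm E)\Bigr\}\Psi_2 .\label{amp}
\end{align}
Here $\bm\nabla$ is the gradient orthogonal to $\xi$, and
\begin{equation}
\bar\gamma(\bm x)=\frac{{\cal E}_1+{\cal E}_2-2q\Phi(\bm x)}{2m\Lambda(\bm x)}
\end{equation}
is the mean local Lorentz factor of the two states.

The first term in (\ref{amp}) is a shift of the dipole moments,
\begin{equation}\label{shift}
\delta'\to\delta'-\mu'\theta,\qquad\mu'\to\mu'+\delta'\theta .
\end{equation}
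Every other term has $\bar\gamma$ in the denominator. Electric fields and gravity enter the second term through
\begin{equation}
\bm\nabla\frac\theta{\bar\gamma}=\frac1{\bar\gamma}\Bigl[\bm\nabla\theta-\theta\Bigl(\bm g+\frac{q\bm E}{m\bar\gamma}\Bigr)\Bigr].
\end{equation}
The third term shows that rotation and frame dragging act as a magnetic field does on an EDM.

It remains to show that ${\cal W}$ governs the actual evolution, including times at which first-order perturbation theory fails. For this we assume that ${\cal H}_0$ has no spectrum in an interval $({\cal E}_+-\Delta,{\cal E}_+)$, which separates particles from antiparticles. We also allow an additional Hermitian perturbation ${\cal H}^d(t)$, such as an oscillating EDM, that is bounded together with its time derivative. Put
\begin{equation}
V={\cal H}^{\rm ax}+{\cal H}^d,\qquad V_{\rm eff}={\cal W}+\Pi{\cal H}^d\Pi .
\end{equation}
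Let $U(t)$ be the propagator of ${\cal H}_0+V$. Let $U_1(t)$ and $U_{\rm eff}(t)$ be those of ${\cal H}_0+\Pi V\Pi$ and ${\cal H}_0+V_{\rm eff}$ on the range of $\Pi$. We write $|X|=\sup_t\|X(t)\|$.

First we remove the antiparticle states. The operator
\begin{equation}
R=\int_0^\infty d\lambda\;e^{\lambda{\cal H}_0}(1-\Pi)V\,\Pi e^{-\lambda{\cal H}_0}
\end{equation}
satisfies $[{\cal H}_0,R]=-(1-\Pi)V\Pi$, $|R|\leq|V|/\Delta$ and $|\partial_tR|\leq|\partial_tV|/\Delta$. Hence
\begin{equation}\label{step1}
(i\hbar\partial_t-{\cal H}_0-V)(1+R)U_1=(i\hbar\,\partial_tR+RV\Pi-VR)U_1 .
\end{equation}
Next we remove ${\cal G}$. By (\ref{main}),
\begin{equation}\label{step2}
(i\hbar\partial_t-{\cal H}_0-\Pi V\Pi)(1-i{\cal G})U_{\rm eff}=i(\Pi V{\cal G}-{\cal G}V_{\rm eff})U_{\rm eff}.
\end{equation}
Both $R$ and ${\cal G}$ have bounded commutators with ${\cal H}_0$, so they preserve its domain.

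Apply Duhamel's formula to (\ref{step1}) and (\ref{step2}). Since the propagators are unitary, each equation contributes at most $t/\hbar$ times the norm of its right side. The factors $1+R$ and $1-i{\cal G}$ at times $0$ and $t$ contribute at most $2|R|+2|{\cal G}|$. For all $t\geq0$ we obtain
\begin{equation}\label{bound}
\|(U(t)-U_{\rm eff}(t))\Pi\|\leq2|{\cal G}|+\frac{2|V|}{\Delta}+\frac t\hbar\Bigl[|{\cal G}|\bigl(|V|+|V_{\rm eff}|\bigr)+\frac{2|V|^2+\hbar|\partial_tV|}{\Delta}\Bigr].
\end{equation}

This estimate holds for every particle state, whatever its energy or the spread of its wave packet. To see its size, suppose that $|V|$ and $|V_{\rm eff}|$ are of order $\hbar\Omega\theta_0$, that $\omega_a\lesssim\Omega$, and that $\hbar\Omega\ll\Delta$. The right side is then
\begin{equation}\label{size}
O(\theta_0)+\theta_0\Omega t\;O(\theta_0+\hbar\Omega/\Delta).
\end{equation}
A resonant signal is of order $\theta_0\Omega t$, so it dominates the error once $\Omega t\gg1$. The error is still small at a complete spin flip, $\theta_0\Omega t\sim1$. For protons in a field of 1~T, $\hbar\Omega/\Delta\sim10^{-16}$.

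\section{Spin in a magnetic storage ring}\label{ring}

Let the spacetime be static, so that $\bm K=0$ and $\Lambda=N$. Let $\Phi=0$ and $\delta'=0$. The static magnetic field is arbitrary, and may include focusing elements, solenoids, snakes and fringe fields. The amplitude (\ref{amp}) reduces to
\begin{equation}\label{static}
\langle1|{\cal H}^{\rm ax}|2\rangle=\mu'\langle1|iN\theta\,\beta\bm\alpha\cdot\bm B|2\rangle+\frac{\hbar m}{{\cal E}_1+{\cal E}_2}\langle1|N\beta\bm\Sigma\cdot\bm\nabla(N\theta)|2\rangle .
\end{equation}
The first term is the interaction of an EDM $-\mu'\theta$. The second depends only on the gradient of the redshifted field $N\theta$. Even for uniform $\theta$ it contains an oscillating coupling $\theta\,\bm\Sigma\cdot\bm g$. This differs from the spin-gravity coupling of \cite{SF}, which comes from the distortion of $\theta$ itself.

For protons in a field of 1~T on the Earth, the coefficients of the $\bm g$ and $\bm\omega$ terms in (\ref{amp}) are about $2\times10^{-16}/\bar\gamma$ and $4\times10^{-13}/\bar\gamma$ times that of the dipole term. In the rest of this section we therefore take flat spacetime. If $|\mu'|B_{\max}<m$, the gap condition holds with $\Delta=2(m-|\mu'|B_{\max})$, because $(\bm\alpha\cdot\bm\pi+\beta m)^2\geq m^2$ for the kinetic momentum $\bm\pi$.

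\emph{Equivalence of the wind and the EDM.} Let $\varphi=\varphi(t)$ be uniform, and let the particle also have the oscillating EDM $\kappa_d(\varphi/f_{(a)})\,q\hbar/2m$. Then $Y[\chi_\lambda]=0$, and
\begin{equation}\label{deg}
V_{\rm eff}=(a\,g_f-\kappa_d)\,\frac{q\hbar}{2m}\frac{\varphi(t)}{f_{(a)}}\;\Pi\,i\beta\bm\alpha\cdot\bm B\,\Pi .
\end{equation}
Two models with the same value of $a\,g_f-\kappa_d$ have the same $U_{\rm eff}$. Their exact propagators differ on particle states by at most the sum of their bounds (\ref{bound}). Within that accuracy, \emph{no choice of static magnetic lattice, initial state or measured observable distinguishes them.} The combination $a\,g_f-\kappa_d$ was found by Nikolaev \cite{Nikolaev} for the semiclassical resonance strength of an ideal ring. Equation (\ref{deg}) extends it to the whole quantum evolution in any static magnetic field.

For magnetic rings, this excludes the first method of \cite{HP}. Equations (18) and (19) of that paper assign the difference of the two strengths to the polarization build-up and their sum to the phase walk. The disagreement can be checked directly. Let the spin precess with $\omega_a\bm e_y$ under the perturbation
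\[
w_1\cos(\omega_at+\phi)\,\bm e_x+w_2\sin(\omega_at+\phi)\,\bm e_z .
\]
In the precessing frame, the average of this perturbation is the single vector $\frac12(w_1-w_2)(\cos\phi\,\bm e_x-\sin\phi\,\bm e_z)$. Build-up and phase walk therefore both depend on $w_1-w_2$ alone. The second method of \cite{HP}, which uses electric bending, is not affected.

\emph{Upper bound on the response.} Take $\theta=\theta_0\cos(\omega_at-\bm k\cdot\bm x)$ with any $\bm k$. The Rabi frequency $\Omega_R$ of a resonant transition is $1/\hbar$ times the modulus of (\ref{static}), evaluated with $\theta_0e^{i\bm k\cdot\bm x}$. Since $(i\beta\bm\alpha\cdot\bm B)^2=B^2$ and $(\beta\bm\Sigma\cdot\bm k)^2=k^2$,
\begin{equation}\label{ceiling}
\Omega_R\leq\theta_0\Bigl(\frac{|\mu'|B_{\max}}{\hbar}+\frac{k}{2\bar\gamma}\Bigr).
\end{equation}
For $\bm k=0$, Bessel's inequality gives more. At equal amplitudes $\theta_0$, all the resonances that start from a state $|2\rangle$ satisfy
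\begin{equation}
\sum\Omega_R^2\leq(\theta_0\mu'/\hbar)^2\,\langle2|B^2|2\rangle .
\end{equation}

The coefficient of $B_{\max}$ in (\ref{ceiling}) is sharp. Take a uniform field along a periodic $z$ direction, states with $p_z=0$, and $\bm k=0$. The operator $h_0=\bm\alpha\cdot\bm\pi+\beta m$ commutes with $\beta\Sigma_z$. An excited Landau level ${\cal E}_n$ of $h_0$ therefore splits into states $|\pm\rangle$ with energies ${\cal E}_n\mp\mu'B$.

The operator $\bm\Sigma\cdot\bm\pi$ commutes with $h_0$, anticommutes with $\beta\Sigma_z$, and has the square ${\cal E}_n^2-m^2$ on this level. It maps each $|+\rangle$ to a multiple of a partner state $|-\rangle$. From $\{h_0,\gamma_5\}=2\bm\Sigma\cdot\bm\pi$ we get
\[
|\langle-|\gamma_5|+\rangle|=v_n:=\sqrt{1-m^2/{\cal E}_n^2}\,.
\]
With $\hbar\omega_a=2|\mu'|B$, this gives $\Omega_R=\theta_0v_n|\mu'|B/\hbar$, which approaches (\ref{ceiling}) as $n\to\infty$.

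A spin at rest in the same axion wave has a Rabi frequency of at most $\theta_0k/2$. With $\hbar k=m_av_a$, where $m_a$ and $v_a$ are the axion mass and speed, the gain of a ring over that value is at most
\begin{equation}
\frac1{\bar\gamma}+\frac1{v_a}\,\frac{2|\mu'|B_{\max}}{m_a}.
\end{equation}
The full enhancement $1/v_a\approx10^3$ is thus available only for $m_a\lesssim2|\mu'|B_{\max}$. For protons at 10~T this limit is $1.1\,\mu$eV. Neither a higher beam energy nor a higher harmonic of the lattice can raise it.

\section{Classical spin dynamics}

We now check that the classical limit of (\ref{main}) is equivalent to (\ref{old}). In this section the geometry and the fields may depend on time, and the particle may have any spin.

Without the axion, the velocity $u^\alpha$ and each vector $s^\alpha$ of an orthonormal rest-frame triad obey the Lorentz and Bargmann-Michel-Telegdi equations
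\begin{equation}
\frac{Du^\alpha}{d\tau}=\frac qmF^{\alpha\beta}u_\beta,\qquad
\frac{Ds^\alpha}{d\tau}=\frac qmF^{\alpha\beta}s_\beta+\frac2\hbar\bigl(M^{\alpha\beta}s_\beta+u^\alpha s_\beta M^{\beta\gamma}u_\gamma\bigr).
\end{equation}
Here $2\mu'/\hbar$ stands for $aq/m$. Equation (\ref{old}) states that the axion rotates the spin about $s^\alpha$ at the proper-time rate $s^\alpha\partial_\alpha\theta$. Indeed, expressing $s^\alpha$ through the rest-frame vector $\bm s$ gives $s^\alpha\partial_\alpha\theta=\gamma\,\bm s\cdot\bm\Omega^{\rm ax}$.

For any timelike vector field $\xi$, put
\begin{equation}
\kappa=u\cdot\xi,\qquad p_\alpha=\frac qmF_{\alpha\beta}\xi^\beta-u^\beta\nabla_\beta\xi_\alpha .
\end{equation}
The equations of motion give
\begin{equation}
\frac{d\kappa}{d\tau}=-u\cdot p,\qquad
\frac{d(s\cdot\xi)}{d\tau}=-s\cdot p+\frac2\hbar s^\alpha M_{\alpha\beta}(\kappa u^\beta-\xi^\beta).
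\end{equation}
It follows that
\begin{align}
s^\alpha\partial_\alpha\theta={}&\frac{d}{d\tau}\Bigl(\theta\,\frac{s\cdot\xi}{\kappa}\Bigr)+\Bigl(s^\alpha-\frac{s\cdot\xi}{\kappa}u^\alpha\Bigr)\Bigl(\partial_\alpha\theta+\frac\theta\kappa p_\alpha\Bigr)\nonumber\\
&-\frac{2\theta}{\hbar}s^\alpha M_{\alpha\beta}\Bigl(u^\beta-\frac{\xi^\beta}{\kappa}\Bigr).\label{class}
\end{align}

To compare this with Sec.~\ref{quantum}, let $\xi$ be the Killing vector. A local plane-wave spinor with $\overline\Psi\Psi=1$ has
\begin{equation}
\overline\Psi\gamma^\alpha\gamma_5\Psi=s^\alpha,\qquad\overline\Psi i\sigma^{\alpha\beta}\gamma_5\Psi=s^\alpha u^\beta-s^\beta u^\alpha .
\end{equation}
On the orbit ${\cal E}-q\Phi=m\kappa$, so $\chi=m\theta/({\cal E}-q\Phi)$ satisfies $\kappa\,\partial_\alpha\chi=\partial_\alpha\theta+\theta q\,\partial_\alpha\Phi/m\kappa$. Inserting these expressions in (\ref{Y}), we find that $\overline\Psi(i\theta\gamma_5{\cal M}+Y)\Psi$ equals $\hbar/2$ times the last two terms of (\ref{class}). The total derivative in (\ref{class}) corresponds to ${\cal G}$.

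In laboratory variables, and for $\delta'=0$, the part of the precession velocity that remains after this total derivative is removed is
\begin{equation}\label{new}
\bm\Omega'=\theta\,\frac{aq}{m}\bigl(\bm v\times\bm B+v^2\bm E_\perp\bigr)+\frac{\bm f_\perp}{\gamma}+\frac{\bm f_\parallel}{\gamma^2}-\frac\theta\gamma\,\bm v\times\bm\omega,
\end{equation}
where
\begin{equation}
\bm f=\bm\nabla\theta-\theta\Bigl(\bm g+\frac{q\bm E}{m\gamma}\Bigr).
\end{equation}
The components are taken relative to $\bm v$. For a transverse electric field, (\ref{new}) differs from the precession of the EDM (\ref{shift}) by $-\theta(1+a)q\bm E/m\gamma^2$. This is the term that allows electric bending to separate the two couplings, and it falls as $\gamma^{-2}$.

\section{Discussion and conclusions}

We have replaced the semiclassical axion precession formula by the exact operator identity (\ref{main}), with the transition amplitude (\ref{amp}) and the error bound (\ref{bound}). The gravitational and electromagnetic fields need not be weak, and no classical orbit is assumed.

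The identity also settles, within the model (\ref{dirac}), the status of the EDM induced by the derivative coupling. The dipole terms in ${\cal W}$ are the wind itself in other variables, and adding them to (\ref{old}) would count the same effect twice. For constant $\theta$, Eq.~(\ref{main}) makes ${\cal W}$ a pure commutator with ${\cal H}_0$, which shifts no energy level. This agrees with the nonrelativistic conclusions of \cite{DiLuzio,Berlin}. The effect is distinct from the EDM produced by the axion-photon coupling \cite{Hill}, which we have not included.

The quantum results concern a single spin-$1/2$ particle in a stationary background and a prescribed axion field, and the bound (\ref{bound}) needs a spectral gap. Radio-frequency fields and deuterons are covered only by the classical identity (\ref{class}). The equivalence (\ref{deg}) holds up to a non-accumulating rotation of order $\theta_0$, so it constrains experiments that last many axion periods. For such experiments, separating the wind from the EDM with a given particle species requires an electric field, the spatial gradient of the axion, or the very small effects of gravity and rotation.

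\begin{thebibliography}{99}
\bibitem{GR} P. W. Graham and S. Rajendran, Phys. Rev. D {\bf 88}, 035023 (2013).
\bibitem{Graham} P. W. Graham {\it et al.}, Phys. Rev. D {\bf 103}, 055010 (2021).
\bibitem{Silenko} A. J. Silenko, Eur. Phys. J. C {\bf 82}, 856 (2022).
\bibitem{Nikolaev} N. N. Nikolaev, Pis'ma Zh. Eksp. Teor. Fiz. {\bf 115}, 683 (2022), arXiv:2204.13448.
\bibitem{JEDI} S. Karanth {\it et al.}, Phys. Rev. X {\bf 13}, 031004 (2023).
\bibitem{Obukhov} Y. N. Obukhov, {\it Spin as a probe of axion physics in general relativity}, arXiv:2307.02567.
\bibitem{UFN} S. N. Vergeles, N. N. Nikolaev, Y. N. Obukhov, A. J. Silenko, and O. V. Teryaev, arXiv:2204.00427.
\bibitem{TO} M. I. Trukhanova and Y. N. Obukhov, arXiv:2602.16627.
\bibitem{HP} V. Hejny and J. Pretz, arXiv:2607.25466.
\bibitem{Smith} C. Smith, arXiv:2302.01142.
\bibitem{DiLuzio} L. Di Luzio, H. Gisbert, and P. S{\o}rensen, arXiv:2308.16135.
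\bibitem{Berlin} A. Berlin, A. J. Millar, T. Trickle, and K. Zhou, arXiv:2312.11601.
\bibitem{Siegert} A. J. F. Siegert, Phys. Rev. {\bf 52}, 787 (1937).
\bibitem{OST} Y. N. Obukhov, A. J. Silenko, and O. V. Teryaev, arXiv:1410.6197.
\bibitem{EK} E. Eriksen and M. Kolsrud, Nuovo Cim. Suppl. {\bf 18}, 1 (1960).
\bibitem{Obukhov01} Y. N. Obukhov, Phys. Rev. Lett. {\bf 86}, 192 (2001).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950).
\bibitem{Chernoff} P. R. Chernoff, J. Funct. Anal. {\bf 12}, 401 (1973).
\bibitem{Kosmann} Y. Kosmann, Ann. Mat. Pura Appl. {\bf 91}, 317 (1971).
\bibitem{SF} Y. V. Stadnik and V. V. Flambaum, Phys. Rev. D {\bf 89}, 043522 (2014).
\bibitem{Hill} C. T. Hill, arXiv:1504.01295.
\end{thebibliography}

\end{document}
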